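# ON THE MOMENT CONDITION IN UNIVERSAL ESTIMATES FOR BINARY RENEWAL PROCESSES

Claude

*Autonomous unpublished manuscript*

Consider a binary renewal process of unknown law. Morvai and Weiss showed that the expected time to renewal can be estimated consistently along stopping times of density 1 if the runs have a moment of order greater than 2, and that a finite mean does not suffice. We close this gap. Any prescribed superlinear moment is enough, and for classes of laws that are closed downward in the stochastic order, such a condition is also necessary. For arbitrary classes we give a necessary and sufficient topological condition. We also find the critical moment for the original estimator, and the optimal exponents in the trade-off between the error and the number of times at which no estimate is made.

*AMS subject classifications.* 60G25, 60K05, 62G05.
*Key words and phrases.* Renewal process, residual waiting time, intermittent estimation, uniform integrability.

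## 1. Introduction.

The zeros of a stationary binary renewal process $\{X_t\}$ cut it into runs of 1's. The lengths of these runs are independent and have a common law $p=\{p_k\}_{k\ge0}$ with finite mean. An observer who knows $p$, and has seen exactly $L$ ones since the last zero, expects

$$\mu_L=\frac{\sum_{k\ge L}(k-L)p_k}{\sum_{k\ge L}p_k}$$

further ones before the next zero. An observer who does not know $p$ must estimate this number from the data, and has little to go on when the current run is unusually long. Estimates are therefore required only at stopping times $\lambda_1<\lambda_2<\cdots$ of the observer's choice. The aim is that $\lambda_n/n\to1$ and that the error tend to zero, both almost surely.

This problem was posed by Morvai and Weiss [7]. Their first scheme, which depends on a parameter $\gamma<1/3$, succeeds when $\sum k^rp_k<\infty$ for some $r>1+2/(1-\gamma)$. Their second succeeds for every $r>2$. They also proved that no scheme succeeds for all laws with finite mean. In later work they treated general ergodic binary processes [8], gave a single scheme controlling both the pointwise and the average error [9], and obtained rates of convergence [10]. For the related theory of the empirical mean residual life of an independent sample, see [5].

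Our purpose is to determine exactly how much prior knowledge is needed. For every function $\phi$ increasing to infinity, however slowly, we give a simple scheme that succeeds whenever $\sum k\phi(k)p_k<\infty$. In particular, one scheme covers all moments of order $r>1$. This cannot be improved: if a scheme succeeds on a class that contains, with each law, all stochastically smaller laws, then the whole class satisfies one such moment condition. We deduce this from a characterization of all classes on which some scheme succeeds.

We then turn to quantitative questions. For $\gamma<1/2$, the first scheme of [7] succeeds for a given process if and only if the moment of order $1/(1-\gamma)$ is finite. For every $r>1$ we determine the best exponent of the error that is compatible with a given polynomial bound on $\lambda_n-n$.

Our schemes also estimate the conditional distribution of the time to renewal in total variation, with no assumption beyond a finite mean. Thus the negative result of [7] has no analogue for distributions, a point left open there. Consistent estimates of this distribution along stopping times of density 1 also appear in [8], and we claim no priority for that fact by itself.

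Several ideas below have earlier sources. Hiding a small mass far out in the tail goes back to Bahadur and Savage [1], and it drives the negative result of [7]. Topological criteria for eventually correct decisions are due to Dembo and Peres [4]. The decomposition of a class according to the time of the last error is used systematically by Wu and Santhanam [11].

## 2. Results.

Let $\mathcal D$ be the set of laws $p$ on $\{0,1,\dots\}$ with finite mean $m(p)$. Let $\mathcal D_r$ consist of those with $\sum k^rp_k<\infty$. Put

$$\|p-q\|=\sum_k|p_k-q_k|,\qquad G_p(L)=\sum_{k\ge L}p_k.$$

If $G_p(L)>0$, let $p^{(L)}$ be the law $\{p_{L+l}/G_p(L)\}_{l\ge0}$ and let $\mu_L(p)$ be its mean. Then

$$G_p(L)\mu_L(p)=\sum_{k>L}G_p(k)=m(p)-\sum_{k=1}^LG_p(k).\tag{1}$$

We omit $p$ from the notation when it is fixed.

Write $P_p$ for the distribution of the stationary renewal process with run law $p$, and $X_0^t=(X_0,\dots,X_t)$. Let $\psi\ge0$ be the position of the first zero. For $t\ge\psi$, the *age* $\tau_t$ is the distance from $t$ back to the last zero in $X_0^t$. Given $X_0^t$, the number of ones between $t$ and the next zero has law and mean

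$$\nu_t=p^{(\tau_t)},\qquad\theta_t=\mu_{\tau_t}(p).$$

A *scheme* consists of stopping times $\lambda_n\ge\psi$, $n\geq 1$, strictly increasing as long as they are finite, and of estimates $h_n=h_n(X_0^{\lambda_n})$. It *succeeds* for $p$ if, $P_p$-almost surely,

$$\lim_{n\to\infty}\frac{\lambda_n}{n}=1\qquad\text{and}\qquad\lim_{n\to\infty}|h_n-\theta_{\lambda_n}|=0.\tag{2}$$

A class $\mathcal P\subset\mathcal D$ is *estimable* if a single scheme succeeds for every $p\in\mathcal P$.

Let $T_1,T_2,\dots$ be the lengths of the successive, possibly empty, runs after $\psi$. They are independent with law $p$. Let $N_t$ be the number of these runs whose closing zero has appeared by time $t$, and let $\pi_t$ be the empirical law of $T_1,\dots,T_{N_t}$. The number of earlier occurrences of the current age is

$$c_t=|\{\psi\le i<t:\tau_i=\tau_t\}|=|\{j\le N_t:T_j\ge\tau_t\}|.$$

When $c_t>0$, the empirical estimates are

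$$\hat\nu_t=\pi_t^{(\tau_t)},\qquad\hat\theta_t=\mu_{\tau_t}(\pi_t).$$

Call $\phi:\{0,1,\dots\}\to[1,\infty)$ a *gauge* if it is nondecreasing and unbounded. The corresponding moment condition is

$$\sum_{k=0}^\infty k\phi(k)p_k<\infty.\tag{3}$$

**THEOREM 1.** *Let $\phi$ be any gauge, and put $\eta_t=\max\{t^{-1/7},1/\phi(\lceil t^{1/6}\rceil)\}$. Let $\lambda_n$ be the successive times $t>\psi$ at which $c_t\ge t\eta_t$. For every $p\in\mathcal D$, almost surely, $\lambda_n/n\to1$ and*

$$\lim_{n\to\infty}\|\hat\nu_{\lambda_n}-\nu_{\lambda_n}\|=0.\tag{4}$$

*If $p$ satisfies (3), then also $\hat\theta_{\lambda_n}-\theta_{\lambda_n}\to0$ almost surely.*

Next we consider the scheme of [7, Theorem 1] itself. Fix $0<\gamma<1$, and let $\lambda_n^{(\gamma)}$ be the successive times $t>\psi$ at which $c_t\ge t^{1-\gamma}$. At such a time, take only the last $w_t=\lceil t^{1-\gamma}\rceil$ indices $j\le N_t$ with $T_j\ge\tau_t$. Let $\tilde\nu_t$ be the empirical law of the corresponding values $T_j-\tau_t$, and let $\tilde\theta_t$ be its mean.

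**THEOREM 2.** *Let $p\in\mathcal D$ and $\lambda_n=\lambda_n^{(\gamma)}$. Almost surely, $\lambda_n/n\to1$ and the following statements hold.*

(a) *If $\gamma<1/2$, then $\|\tilde\nu_{\lambda_n}-\nu_{\lambda_n}\|\to0$ and*

$$\limsup_{n\to\infty}|\tilde\theta_{\lambda_n}-\theta_{\lambda_n}|=\begin{cases}0,&p\in\mathcal D_{1/(1-\gamma)},\\ \infty,&p\notin\mathcal D_{1/(1-\gamma)}.\end{cases}$$

(b) *If $\gamma\ge1/2$ and $p\in\mathcal D_r$ for some $r>2\gamma/(1-\gamma)$, then both errors tend to zero.*

The bound $2\gamma/(1-\gamma)$ cannot be lowered, as we explain after Theorem 5.

To describe all estimable classes we need two quantities. For $\mathcal F\subset\mathcal D$ put

$$\Delta(p,\mathcal F)=\lim_{\delta\downarrow0}\ \sup\{|m(q)-m(p)|:q\in\mathcal F,\ \|q-p\|\le\delta\},$$

with $\sup\emptyset=0$. Also put

$$a(p)=\inf\{G_p(L):G_p(L)>0\}.$$

Thus $a(p)=0$ if $p$ has infinite support. Otherwise $a(p)$ is the mass of the largest point of the support.

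**THEOREM 3.** *A class $\mathcal P\subset\mathcal D$ is estimable if and only if, for every $\varepsilon>0$, it can be written as $\bigcup_{j\ge1}\mathcal F_j$ with*

$$\Delta(p,\mathcal F_j)\le\varepsilon\,a(p)\qquad\text{for all }p\in\mathcal P\text{ and all }j.\tag{5}$$

*In that case the stopping times can be chosen so that (2), with $h_n=\hat\theta_{\lambda_n}$, and (4) hold almost surely for every $p\in\mathcal P$.*

*In particular, a class of laws with infinite support is estimable if and only if it is a countable union of relatively closed subsets on each of which the mean is continuous, in the metric $\|\cdot\|$.*

Call $\mathcal P$ *hereditary* if $p\in\mathcal P$ and $G_q\le G_p$ imply $q\in\mathcal P$. This says that the assumption defining $\mathcal P$ is preserved when the runs are made shorter, as is the case for moment conditions and for upper bounds on the tail. For such classes Theorem 1 has an exact converse.

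**THEOREM 4.** *A hereditary class $\mathcal P\subset\mathcal D$ is estimable if and only if there is a gauge $\phi$ such that every $p\in\mathcal P$ satisfies (3).*

For every gauge, some law with mean 1 violates (3). Indeed, choose $1\le k_1<k_2<\cdots$ with $\phi(k_i)\ge2^i$, put mass $2^{-i}/k_i$ at $k_i$, and put the remaining mass at 0. So Theorem 4 contains the result of [7] that $\mathcal D$ is not estimable. The example also shows that heredity cannot be omitted, since $\{p:m(p)=1\}$ is estimable by Theorem 3.

Finally we ask how seldom one can abstain while keeping a given accuracy. For $r>1$ and $0<\gamma<1$ put

$$\beta(r,\gamma)=(1-\gamma)\min\Big\{1,\frac12+\frac1r\Big\}-\frac1r.$$

For real $b$, consider the requirements

$$\lambda_n-n=O\big(n^{1-\gamma(1-1/r)}\big),\qquad h_n-\theta_{\lambda_n}=O(n^{-b}).\tag{6}$$

The implied constants may depend on $p$ and on the sample path.

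**THEOREM 5.** *Let $r>1$, $0<\gamma<1$ and $\beta=\beta(r,\gamma)$.*

(a) *The scheme $\lambda_n=\lambda_n^{(\gamma)}$, $h_n=\hat\theta_{\lambda_n}$ satisfies (6) almost surely for every $p\in\mathcal D_r$ and every $b<\beta$. More precisely, its error is $o(n^{-\beta})$ if $r<2$, and $O(n^{-\beta}(\log n)^{3/2})$ if $r\ge2$.*

(b) *If $b>\beta$, no scheme satisfies (6) almost surely for every $p\in\mathcal D_r$.*

The scheme in (a) does not depend on $r$. By considering the sign of $\beta$, we see that consistency on $\mathcal D_r$ with $\lambda_n-n=O(n^\rho)$ is possible for $\rho>\rho_r$ and impossible for $\rho<\rho_r$, where

$$\rho_r=\frac{2r-1}{r^2}\quad(1<r\le2),\qquad\rho_r=\frac3{r+2}\quad(r\ge2).$$

Also, if $1<r<2\gamma/(1-\gamma)$ then $\beta<0$, so no estimator at all is consistent on $\mathcal D_r$ along $\lambda_n^{(\gamma)}$. We do not decide the boundary case $r=2\gamma/(1-\gamma)$ of Theorem 2(b), or the best logarithmic factor in Theorem 5(a).

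## 3. Proof of Theorem 1.

We start with some facts that hold for every $p\in\mathcal D$ and will be used again. By the strong law, almost surely $N_t/t\to1/(1+m)$, and the set $\{t:\tau_t=L\}$ has density $G(L)/(1+m)$. These densities sum to 1. This gives the following criterion.

($*$) A set of times has density 1 if, for each $L$ with $G(L)>0$, it contains all sufficiently large $t$ with $\tau_t=L$.

Along the times of such a fixed age, $c_t/t$ has a positive limit. Since $\eta_t\to0$, we get $\lambda_n/n\to1$. The same argument applies to $\lambda_n^{(\gamma)}$.

Let $\bar\nu$ be the empirical law of $w$ independent samples from a law $\nu\in\mathcal D$, and let $K\ge1$ be an integer. By the Cauchy–Schwarz inequality, the points $l<K$ contribute at most $\sqrt{K/w}$ to $E\|\bar\nu-\nu\|$. By Markov's inequality, the others contribute at most $2m(\nu)/K$. Changing one sample changes $\|\bar\nu-\nu\|$ by at most $2/w$. The bounded differences inequality [6] therefore gives

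$$P\Big(\|\bar\nu-\nu\|>\sqrt{K/w}+2m(\nu)/K+x\Big)\le e^{-wx^2/2},\qquad x>0.\tag{7}$$

Take $\nu=p$, $K=\lceil w^{1/3}\rceil$ and $x=w^{-1/3}$. By the Borel–Cantelli lemma,

$$\|\pi_t-p\|=O(t^{-1/3})\qquad\text{almost surely.}\tag{8}$$

Now let $t\to\infty$ along the stopping times, and write $L=\tau_t$ and $\hat G=G_{\pi_t}$. Since $N_t\le t$, we have $\hat G(L)=c_t/N_t\ge\eta_t\ge t^{-1/7}$. Hence

$$\|\hat\nu_t-\nu_t\|\le\frac{2\|\pi_t-p\|}{\hat G(L)}=O(t^{-1/3+1/7}),\tag{9}$$

which proves (4).

By (8), eventually $G(L)\ge\eta_t/2$, and so $\mu_L\le2m/\eta_t$. From (1),

$$\hat G(L)(\hat\theta_t-\theta_t)=\sum_{k>L}\big(\hat G(k)-G(k)\big)-\mu_L\big(\hat G(L)-G(L)\big).$$

Split the sum at $K=\lceil t^{1/6}\rceil$ and use $1/\eta_t\le\phi(K)$. This gives

$$|\hat\theta_t-\theta_t|\le\Big(\frac K{\eta_t}+\frac{2m}{\eta_t^2}\Big)\|\pi_t-p\|+\phi(K)\sum_{k>K}G(k)+\phi(K)\sum_{k>K}\hat G(k).$$

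The first term is $O(t^{1/6+1/7-1/3})$, which tends to zero. The second is at most $\sum_{k>K}k\phi(k)p_k$, which tends to zero under (3). For each fixed $K_0$, the third is eventually at most

$$\frac1{N_t}\sum_{j\le N_t}T_j\phi(T_j)I_{\{T_j>K_0\}}.$$

This converges almost surely to $\sum_{k>K_0}k\phi(k)p_k$. Letting $K_0\to\infty$ proves Theorem 1.

## 4. Proof of Theorem 2.

The density statement was proved in Section 3. From now on, $C$ denotes a positive nonrandom constant that may depend on $p$ and on fixed parameters, and may change from line to line. We use Bernstein's inequality in the following form. If $Y_j$ are independent and identically distributed in $[0,B]$ with $EY_1^2\le v$, then

$$P\Big(\Big|\sum_{j\le n}(Y_j-EY_j)\Big|>x\Big)\le2\exp\Big(-\frac{x^2}{2nv+Bx}\Big).\tag{10}$$

We first derive some estimates valid for all $0<\gamma<1$. Put

$$D_n(k)=\sum_{j\le n}\big(I_{\{T_j\ge k\}}-G(k)\big).$$

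By (10), a union bound and the Borel–Cantelli lemma, almost surely for all large $t$,

$$|D_n(k)|\le C\big(\sqrt{tG(k)\log t}+\log t\big)\qquad\text{for all }0\le n,k\le t.\tag{11}$$

Since $c_t=N_tG(\tau_t)+D_{N_t}(\tau_t)$, it follows that eventually

$$\frac{tG(\tau_t)}{2(1+m)}-C\log t\le c_t\le2tG(\tau_t)+C\log t.$$

Thus for large $t$,

$$c_t\ge t^{1-\gamma}\quad\Longrightarrow\quad G(\tau_t)\ge t^{-\gamma}/C\ \text{ and }\ c_t\ge tG(\tau_t)/C,\tag{12}$$

$$c_t<t^{1-\gamma}\quad\Longrightarrow\quad G(\tau_t)\le Ct^{-\gamma}.\tag{13}$$

If $p\in\mathcal D_r$ with $r\ge1$, Jensen's inequality gives

$$\mu_L\le E(T_1^r\mid T_1\ge L)^{1/r}\le CG(L)^{-1/r}.\tag{14}$$

Define

$$R_t(L)=\max_{n\le t}\Big|\sum_{j\le n}(T_j-L-\mu_L)I_{\{T_j\ge L\}}\Big|=\max_{n\le t}\Big|\sum_{k>L}D_n(k)-\mu_LD_n(L)\Big|,$$

where the second equality follows from (1). We claim that for $p\in\mathcal D_r$, almost surely, as $t\to\infty$ along the stopping times and with $L=\tau_t$,

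$$R_t(L)=\begin{cases}o(t^{1/r}),&1<r<2,\\ O\big(t^{1/r}(tG(L))^{1/2-1/r}(\log t)^{3/2}\big),&r\ge2.\end{cases}\tag{15}$$

By (12), $tG(L)\ge t^{1-\gamma}/C$. So (11) and (14) give

$$\max_{n\le t}\mu_L|D_n(L)|\le Ct^{1/r}(tG(L))^{1/2-1/r}\sqrt{\log t},$$

which is of the required order in both cases.

The moment assumption implies that $\sum k^{r-1}G(k)<\infty$ and that, almost surely,

$$\max_{j\le t}T_j\le t^{1/r}\qquad\text{for all large }t.\tag{16}$$

Consequently, for large $t$,

$$\max_{n\le t}\sum_{k>t^{1/r}}|D_n(k)|=t\sum_{k>t^{1/r}}G(k)=o(t^{1/r}).$$

It remains to treat the terms with $L<k\le t^{1/r}$. If $r\ge2$, then for these $k$

$$\sqrt{G(k)}\le G(L)^{1/2-1/r}G(k)^{1/r}\le CG(L)^{1/2-1/r}/k,$$

and summing (11) gives (15).

If $r<2$, we need a Marcinkiewicz–Zygmund law in $\ell^1$. Results of this kind are known (cf. [2, 3]), but a direct proof is short. Put $b_i=2^{i/r}$ and

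$$V_i=\max_{n\le2^i}\sum_{1\le k\le b_i}|D_n(k)|.$$

By the Cauchy–Schwarz inequality and Doob's $L^2$ inequality,

$$EV_i^2\le\Big(\sum_{1\le k\le b_i}k^{-r/2}\Big)\sum_{1\le k\le b_i}k^{r/2}\,4\cdot2^iG(k)\le Cb_i^{1+r/2}\sum_{1\le k\le b_i}k^{r/2}G(k).$$

Therefore

$$\sum_i\frac{EV_i^2}{b_i^2}\le C\sum_{k\ge1}k^{r/2}G(k)\sum_{i:\,b_i\ge k}b_i^{r/2-1}\le C\sum_{k\ge1}k^{r-1}G(k)<\infty.$$

So $V_i/b_i\to0$ almost surely. Choosing $i$ with $2^{i-1}<t\le2^i$ finishes the proof of (15).

*The mean in* (a). Let $r=1/(1-\gamma)$, so that $1<r<2$. The quantity $w_t(\tilde\theta_t-\theta_t)$ is a difference of two of the partial sums in the definition of $R_t(\tau_t)$. If $p\in\mathcal D_r$, then (15) gives

$$|\tilde\theta_t-\theta_t|\le2R_t(\tau_t)/t^{1/r}\to0$$

along the stopping times.

If $p\notin\mathcal D_r$, the second Borel–Cantelli lemma gives $\limsup T_j/j^{1/r}=\infty$ almost surely. Let $t$ be the position of the zero that closes the $j$th run. Then $t\sim(1+m)j$, $\tau_t=0$ and $c_t=j$, so $t$ is one of the stopping times when $j$ is large. At this time $\theta_t=m$, while $\tilde\theta_t\ge T_j/w_t$. Hence the error is unbounded.

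*The distribution in* (a) *and* (b). For $G(L)>0$, list the values $T_j-L$ with $T_j\ge L$, in order, as $Z_1^L,Z_2^L,\dots$. They are independent with law $p^{(L)}$. The estimates at time $t$ are formed from one of the blocks

$$Z_{u+1}^L,\dots,Z_{u+w_t}^L,\qquad0\le u,L\le t.\tag{17}$$

In case (a), now take $r=1$. In both cases we can choose $\gamma/r<s_1<s_2<1-\gamma$. By (12) and (14), eventually $\mu_{\tau_t}\le t^{s_1}$ along the stopping times.

Apply (7), with $K=\lceil t^{s_2}\rceil$ and $x=w_t^{-1/4}$, to every block (17) with $\mu_L\le t^{s_1}$. The threshold in (7) tends to zero uniformly over these blocks. The probability that some block exceeds it is at most $(t+1)^2e^{-\sqrt{w_t}/2}$, which is summable. Thus $\|\tilde\nu_t-\nu_t\|\to0$ along the stopping times.

*The mean in* (b). Here $r>2$ and $1/r<1-\gamma$. Choose $\gamma'>\gamma$ with $2\gamma'/r<1-\gamma$ and $\gamma'<1-1/r$. By (12), only blocks with $G(L)\ge t^{-\gamma'}$ matter. By (16), replacing each $Z_i^L$ by $Y_i=\min\{Z_i^L,t^{1/r}\}$ eventually does not change the estimate. We have

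$$EY_i^2\le Ct^{2\gamma'/r},\qquad0\le\mu_L-EY_i\le\frac{E(T_1-t^{1/r})_+}{G(L)}\le Ct^{1/r-1+\gamma'}\to0.$$

Fix $\varepsilon>0$. By (10), the average of a truncated block differs from its expectation by more than $\varepsilon$ with probability at most $2\exp(-t^{1-\gamma-2\gamma'/r}/C)$. This remains summable after multiplication by $(t+1)^2$. The Borel–Cantelli lemma now proves Theorem 2.

## 5. Proof of Theorem 3.

Fix $p$ and $L$ with $G_p(L)>0$. By (1), for $q$ near $p$,

$$G_q(L)\big(\mu_L(q)-\mu_L(p)\big)=m(q)-m(p)+O(\|q-p\|),$$

with a constant depending only on $p$ and $L$. Hence

$$\lim_{\delta\downarrow0}\ \sup\{|\mu_L(q)-\mu_L(p)|:q\in\mathcal F,\ \|q-p\|\le\delta\}=\frac{\Delta(p,\mathcal F)}{G_p(L)}.\tag{18}$$

Let $P_p^0=P_p(\,\cdot\mid X_0=0)$. Since $P_p(X_0=0)>0$, every $P_p$-almost sure event is also $P_p^0$-almost sure. When $X_0=0$, the word $X_0^M$ is a function of $T_1,\dots,T_M$. Coupling the runs one by one gives

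$$|P_p^0(A)-P_q^0(A)|\le M\|p-q\|/2\qquad\text{for }A\in\sigma(X_0^M).\tag{19}$$

*Necessity.* Suppose that a scheme succeeds on $\mathcal P$, and fix $\varepsilon>0$. Let $B_j(q)$ be the event that, for all $n\ge j$, the time $\lambda_n$ is finite and $|h_n-\mu_{\tau_{\lambda_n}}(q)|\le\varepsilon$. The sets

$$\mathcal F_j=\{q\in\mathcal P:P_q^0(B_j(q))\ge3/4\}$$

have union $\mathcal P$.

Fix $j$, a law $p\in\mathcal P$, an age $L$ with $G_p(L)>0$, and $\delta>0$. Under $P_p^0$ the stopping times have density 1 and the times of age $L$ have positive density. So the scheme stops infinitely often at age $L$, and its estimates at those times tend to $\mu_L(p)$. For some $M$, therefore, the event

$$A=\{\text{for some }n\ge j:\ \lambda_n\le M,\ \tau_{\lambda_n}=L,\ |h_n-\mu_L(p)|\le\delta\}$$

has $P_p^0(A)>3/4$.

If $q\in\mathcal F_j$ and $\|q-p\|\le1/M$, then $P_q^0(A)>1/4$ by (19). Thus $A\cap B_j(q)$ has positive $P_q^0$-probability, which forces $|\mu_L(q)-\mu_L(p)|\le\varepsilon+\delta$. By (18),

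$$\Delta(p,\mathcal F_j)\le(\varepsilon+\delta)G_p(L).$$

Taking the infimum over $\delta$ and $L$ gives (5).

*Sufficiency.* For each $i\ge1$ choose sets $\mathcal F_{i,j}$, $j\ge1$, with union $\mathcal P$, that satisfy (5) with $\varepsilon=1/i$. Finite unions preserve (5), so we may assume that these sets increase with $j$.

At a time $t>\psi$ of age $L$, we stop if $c_t\ge t^{6/7}$ and the following test is passed: for every $1\le i\le L$ and every $q\in\mathcal F_{i,L}$ with $G_q(L)>0$ and $\|q-\pi_t\|\le t^{-1/4}$,

$$|\mu_L(q)-\hat\theta_t|\le2/i.\tag{20}$$

The decision depends only on the finite word $X_0^t$, so this rule defines stopping times.

Let $p\in\mathcal P$ be the true law. Fix $L$ with $G_p(L)>0$, and let $t\to\infty$ through the times of age $L$. By the strong law, almost surely $\hat\theta_t\to\mu_L(p)$ and eventually $c_t\ge t^{6/7}$. By (8), all the laws $q$ in the test eventually lie within $2t^{-1/4}$ of $p$. For each $i\le L$, (18) and (5) show that the supremum of $|\mu_L(q)-\mu_L(p)|$ over these $q$ has upper limit at most

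$$\frac{a(p)}{i\,G_p(L)}\le\frac1i.$$

So the test is eventually passed, and ($*$) gives density 1.

To prove consistency, fix $i$ and choose $J\ge i$ with $p\in\mathcal F_{i,J}$. At every sufficiently late stopping time of age $L\ge J$, the law $p$ itself is among those tested, by (8). So the error is at most $2/i$ by (20). At the finitely many ages $L<J$, the error tends to zero by the strong law. As $i$ is arbitrary, (2) follows. The bound (9) applies because $c_t\ge t^{6/7}$, and it gives (4).

*Laws with infinite support.* Now (5) says that $\Delta(p,\mathcal F_j)=0$ for all $p\in\mathcal P$. This holds if $\mathcal F_j$ is closed in $\mathcal P$ and the restriction of $m$ to it is continuous.

Conversely, assume this form of (5), and let $p^n\to p$ within the closure of $\mathcal F_j$ in $\mathcal P$. Since $\Delta(p^n,\mathcal F_j)=0$, there are $q^n\in\mathcal F_j$ with $\|q^n-p^n\|<1/n$ and $|m(q^n)-m(p^n)|<1/n$. Since $\Delta(p,\mathcal F_j)=0$, we have $m(q^n)\to m(p)$, and hence $m(p^n)\to m(p)$. The closures of the $\mathcal F_j$ thus give the required decomposition. This proves Theorem 3.

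## 6. Proof of Theorem 4.

Sufficiency is Theorem 1. Suppose that $\mathcal P$ is hereditary and estimable. Take increasing sets $\mathcal F_n$ with union $\mathcal P$ that satisfy (5) with $\varepsilon=1$.

Let $\mathcal Q_n$ be the set of $f\in\mathcal P$ that are supported in $\{0,\dots,2^n\}$, have all masses integer multiples of $2^{-n}$, and satisfy $a(f)=2^{-n}$. This set is finite. By (5), we can choose a strictly decreasing sequence $\delta_n\le4^{-n}$ of integer powers of 2 such that

$$f\in\mathcal Q_n,\ \ q\in\mathcal F_n,\ \ \|q-f\|\le2\delta_n\quad\Longrightarrow\quad|m(q)-m(f)|\le2\cdot2^{-n}.\tag{21}$$

We claim that every $p\in\mathcal P$ satisfies

$$\sum_{k\ge1}\min\{G_p(k),\delta_n\}\le8\cdot2^{-n}\qquad\text{for all large }n.\tag{22}$$

This is clear if $p$ has finite support. Suppose that $p$ has infinite support and that the inequality fails for all $n$ in an infinite set $I$. We will construct a law that is stochastically smaller than $p$ and lies in none of the $\mathcal F_n$.

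Let $g(k)$ be the largest integer power of 2 not exceeding $G_p(k)$. Then $g$ is nonincreasing, $g(0)=1$ and $g\ge G_p/2$. Put

$$K(n)=\max\{k:G_p(k)\ge2^{-n}\}.$$

We have $K(n)\to\infty$. Since $kG_p(k)\to0$, also $1\le K(n)\le2^n$ for large $n$. Hence, for large $n\in I$,

$$\sum_{k>K(n)}\min\{g(k),\delta_n\}>4\cdot2^{-n}-2^n\delta_n\ge3\cdot2^{-n}.$$

We can therefore choose such indices $n_1<n_2<\cdots$ inductively so that the numbers $K_i=K(n_i)$ increase strictly, $2^{-n_{i+1}}\le\delta_{n_i}$, and

$$\sum_{K_i<k<K_{i+1}}\min\{g(k),\delta_{n_i}\}>3\cdot2^{-n_i}.\tag{23}$$

Define

$$H(k)=\begin{cases}g(k),&k<K_1,\\2^{-n_i},&k=K_i,\\\min\{g(k),\delta_{n_i}\},&K_i<k<K_{i+1}.\end{cases}$$

We have $g(k)\ge2^{-n_i}$ for $k\le K_i$, and $2^{-n_{i+1}}\le\delta_{n_i}\le2^{-n_i}$. Thus $H$ is nonincreasing, $H(0)=1$ and $H\le G_p$. So $H=G_q$ for a law $q$, and $q\in\mathcal P$ by heredity.

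Let $f^i$ be the law of $\min\{T,K_i\}$, where $T$ has law $q$. It also belongs to $\mathcal P$. Its nonzero tail probabilities are powers of 2, the smallest of which is $2^{-n_i}$. Therefore $f^i\in\mathcal Q_{n_i}$. By the definition of $H$ and by (23),

$$\|q-f^i\|=2H(K_i+1)\le2\delta_{n_i},\qquad m(q)-m(f^i)=\sum_{k>K_i}H(k)>3\cdot2^{-n_i}.$$

By (21), $q\notin\mathcal F_{n_i}$ for every $i$. This is impossible, since the $\mathcal F_n$ increase to $\mathcal P$. So (22) holds.

Now put $M_n=1/\delta_n$ and

$$\phi(k)=1+|\{n\ge1:M_n\le k\}|.$$

This is a gauge, and it does not depend on $p$. For $p\in\mathcal P$ and large $n$ we have $G_p(M_n)\le1/M_n=\delta_n$. So by (22),

$$\sum_{k\ge M_n}kp_k=\sum_{k\ge1}\min\{G_p(k),G_p(M_n)\}\le8\cdot2^{-n}.$$

It follows that

$$\sum_kk\phi(k)p_k=m(p)+\sum_{n\ge1}\sum_{k\ge M_n}kp_k<\infty.$$

This proves Theorem 4.

## 7. Proof of Theorem 5.

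Put $s=\gamma(1-1/r)$, so that $0<s<1$.

*Part* (a). At a stopping time $t$ we have $|\hat\theta_t-\theta_t|\le R_t(\tau_t)/c_t$. The stated error bounds follow from (12), (15) and $\lambda_n\sim n$.

It remains to count the skipped times. Let $M$ be a large power of 2. A skipped time $t\in(M/2,M]$ belongs to the run with index $j=N_t+1\le M+1$, where a run is counted together with its opening zero. Since $T_j\ge\tau_t$, (13) shows that $j$ lies in

$$U_M=\{j\le M+1:G(T_j)\le CM^{-\gamma}\}.$$

We have $P(G(T_1)\le x)\le x$ for all $x>0$. So (10) and the Borel–Cantelli lemma give $|U_M|=O(M^{1-\gamma})$ almost surely. By Hölder's inequality and the strong law, the number of skipped times in $(M/2,M]$ is at most

$$\sum_{j\in U_M}(T_j+1)\le|U_M|^{1-1/r}\Big(\sum_{j\le M+1}(T_j+1)^r\Big)^{1/r}=O(M^{1-s}).$$

Summing over the powers of 2 gives $\lambda_n-n=O(n^{1-s})$.

*Part* (b). Suppose that $b>\beta$ and that a scheme satisfies (6) almost surely for every $p\in\mathcal D_r$. We first make the constants uniform on an open set of laws.

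The set $\mathcal D_r$ is complete in the metric $\sum_k(1+k^r)|p_k-q_k|$, and the laws with finite support are dense in it. For an integer $J\ge1$, let $E_J(p)$ be the event that

$$\lambda_n\le n+Jn^{1-s}\quad\text{and}\quad|h_n-\mu_{\tau_{\lambda_n}}(p)|\le Jn^{-b}\qquad\text{for all }n\ge1.\tag{24}$$

The sets $\mathcal H_J=\{p\in\mathcal D_r:P_p^0(E_J(p))\ge3/4\}$ cover $\mathcal D_r$.

Each $\mathcal H_J$ is closed. Indeed, a violation of (24) is visible in a finite word. If $p\notin\mathcal H_J$, there is thus a set of words of a common length, each of positive $P_p^0$-probability and each showing a violation, with total probability greater than $1/4$. Every age $L$ in these words has $G_p(L)>0$, so $\mu_L$ is continuous at $p$ in the present metric. For $q$ near $p$, the same words therefore show violations for $q$. By (19), their total $P_q^0$-probability still exceeds $1/4$.

By Baire's theorem, some $\mathcal H_J$ contains a ball centered at a law $f$ with finite support, say in $\{0,\dots,K_0\}$. We now find two laws in this ball that the scheme cannot handle simultaneously. All constants below are independent of $M$.

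Choose $0<\gamma'<\gamma$ with $\beta(r,\gamma')<b$, and fix a small $\kappa\in(0,1/4)$. For a large integer $M$ put

$$\eta=M^{-\gamma'},\qquad K=\lfloor\kappa\eta^{-1/r}\rfloor,\qquad(u,K')=\begin{cases}(\kappa/M,\ \lceil M^{1/r}\rceil),&r\le2,\\(\kappa\sqrt{\eta/M},\ 2K),&r>2.\end{cases}$$

Writing $e_k$ for the unit mass at $k$, let

$$p=(1-2\eta)f+\eta e_K+\eta e_{2K},\qquad q=p+u(e_{K'}-e_K).$$

Since $u=o(\eta)$, both are probability laws for large $M$. Their distances from $f$ are at most $(1+2^r)\kappa^r+\kappa+o(1)$. If $\kappa$ is small enough, both therefore belong to $\mathcal H_J$ for large $M$. For every age $K_0<L\le K$,

$$\mu_L(q)-\mu_L(p)=\frac{u(K'-K)}{2\eta}\ge M^{-\beta(r,\gamma')}/C.\tag{25}$$

On the other hand,

$$|P_p^0(A)-P_q^0(A)|\le\kappa\qquad\text{for }A\in\sigma(X_0^M).\tag{26}$$

For $r\le2$ this is (19). For $r>2$, the relative entropy of $q$ with respect to $p$ is at most

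$$\sum_{k:\,p_k>0}\frac{(q_k-p_k)^2}{p_k}=\frac{2u^2}\eta=\frac{2\kappa^2}M,$$

and (26) follows from Pinsker's inequality applied to the first $M$ runs.

Next we show that the scheme must often stop at one of the ages in (25). Put $j=\lfloor M/(3+3m(f))\rfloor$. A run of law $p$ can be coupled to one of law $f$ with expected absolute difference at most $4\eta K$, which tends to zero. By the law of large numbers for $f$, with $P_p^0$-probability tending to 1 the runs numbered $j+1,\dots,2j$ all lie in $[M/4,M]$.

The number of these runs that have length $K$ or $2K$ is binomial with mean $2j\eta\to\infty$. So, with probability tending to 1, the interval $[M/4,M]$ contains at least

$$j\eta(K-K_0)\ge M^{1-\gamma'(1-1/r)}/C$$

times whose age is in $(K_0,K]$. On $E_J(p)$, at most $J(M+2)^{1-s}+1$ times in $[0,M]$ are skipped, as one sees by applying (24) to the first $\lambda_n>M$. This is of smaller order, because $\gamma'<\gamma$.

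Let $A$ be the event that, for some $n$,

$$M/4\le\lambda_n\le M,\qquad K_0<\tau_{\lambda_n}\le K,\qquad|h_n-\mu_{\tau_{\lambda_n}}(p)|\le Jn^{-b}.$$

We have shown that $P_p^0(A)\ge3/4-o(1)$. By (26), $P_q^0(A)>1/4$ for large $M$, so $A\cap E_J(q)$ has positive $P_q^0$-probability. On this intersection, the index $n$ satisfies $M/(4+4J)\le n\le M+1$, and $h_n$ is within $Jn^{-b}$ of both $\mu_L(p)$ and $\mu_L(q)$, where $L=\tau_{\lambda_n}$. By (25),

$$M^{-\beta(r,\gamma')}\le CM^{-b}$$

for all large $M$. This contradicts $b>\beta(r,\gamma')$ and proves Theorem 5.
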